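\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\G{\Gamma}
\def\t{\tau}
\def\l{\lambda}
\def\i{^{-1}}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\brk}{{\breve k}}
\newcommand{\tW}{\widetilde W}
\newcommand{\dz}{{\dot z}}
\newcommand{\hchi}{\hat\chi}
\newcommand{\Ql}{\overline{\BQ}_\ell}
\newcommand{\un}{\underline}
\newcommand{\cind}{\text{\rm c-ind}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
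\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intertwining by counting points]{Intertwining of deep level Deligne--Lusztig representations by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in every residue characteristic, of the formula of Liu, Nie and Yu for the intertwining numbers of deep level Deligne--Lusztig representations. The intertwining number is an $\ell$-adic limit of traces of Frobenius on Hecke algebras of principal series types, and each diagonal entry in these traces tends to $0$ or $1$. Their theorems on supercuspidal representations follow from the formula.
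\end{abstract}

\maketitle

\section{Introduction}

Compact induction is the standard source of supercuspidal representations of $p$-adic groups, and its irreducibility is decided by the intertwining of the inducing representation. Lusztig \cite{Lu79} proposed to find inducing representations in the cohomology of analogues of the Deligne--Lusztig varieties \cite{DL76} over truncated rings of integers. Inner product formulas for these deep level representations were obtained in \cite{Lu04, CI21} for generic characters, and in \cite{Chan24, Nie24} for characters with a Howe factorization \cite{Kal}. Such a factorization need not exist when $p$ is small.

Let $G$ be a connected reductive group with center $Z$ over a non-archimedean local field $k$. Let $T$ be an unramified maximal torus with integral model $\CT$, and let $\bx$ be a point of the building of $G$ over $k$ in the apartment of $T$. Denote by $F$ the Frobenius map and by $K^F=\CG_{\bx,0}(\CO_k)$ the parahoric subgroup. Extending \cite{CS17, Nie24}, Liu, Nie and Yu \cite{LNY1} attach a virtual representation $\CR(\phi)$ of $K^F$ to every smooth character $\phi$ of $T(k)$, with no hypothesis on $p$. The definition is recalled in \S\ref{subsec:def}. It involves a connected subgroup $\CT_\phi$ of $\CT$, and $\CR(\phi)$ vanishes unless
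\[\tag{\dag} \text{$\phi$ is trivial on $\CT_\phi^F$.}\]

For $w\in G(k)$ put $I_w(\rho)=\Hom_{K^F\cap{}^wK^F}(\rho,{}^w\rho)$. Its dimension is defined for virtual $\rho$ by bilinearity. The purpose of this note is to give a simpler proof of the main theorem of \cite{LNY1}.

\begin{theorem}[{\cite[Theorem 1.2]{LNY1}}] \label{main}
Suppose that $\phi$ satisfies $(\dag)$, and let $w\in G(k)$. Then
\[\dim I_w(\CR(\phi))=|\{z\in (W_\bx z_wW_\bx)^F;\ {}^z\phi|_{\CT(\CO_k)}=\phi|_{\CT(\CO_k)}\}|.\]
Here $W_\bx$ is the Weyl group of $\CG_{\bx,0}$, viewed in the Iwahori--Weyl group $\tW$, and $z_w\in\tW$ indexes the Iwahori double coset of $w$.
\end{theorem}

The case $w=1$ is the inner product formula.

\begin{corollary}[{\cite[Corollary 1.3]{LNY1}}] \label{inner}
Under $(\dag)$, the number $\langle\CR(\phi),\CR(\phi)\rangle_{K^F}$ is the order of the stabilizer of $\phi|_{\CT(\CO_k)}$ in $W_\bx^F$. So $\pm\CR(\phi)$ is irreducible exactly when this stabilizer is trivial.
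\end{corollary}

The two results of \cite{LNY1} on supercuspidals are consequences of Theorem \ref{main}. Let $Z(k)$ act on $\CR(\phi)$ through $\phi$. When $\pm\CR(\phi)$ is a genuine representation, put $\pi(\phi)=\cind_{Z(k)K^F}^{G(k)}(\pm\CR(\phi))$.

\begin{theorem}[{\cite[Theorem 1.4]{LNY1}}] \label{sum}
If $T$ is elliptic and $\pm\CR(\phi)$ is genuine, then $\pi(\phi)$ is a finite direct sum of irreducible supercuspidal representations.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{LNY1}}] \label{irr}
Let $\tW_{[\bx]}\subseteq\tW$ be the stabilizer of the image $[\bx]$ of $\bx$ in the reduced building, and let $\pr$ be the projection from $\tW$ to the finite Weyl group. If $T$ is elliptic, $(\dag)$ holds, and $\phi|_{\CT(\CO_k)}$ has trivial stabilizer in $\pr(\tW_{[\bx]}^F)$, then $\pi(\phi)$ is irreducible and supercuspidal.
\end{theorem}

The proof of Theorem \ref{main} in \cite{LNY1} expresses $\dim I_w(\CR(\phi))$ as an Euler characteristic of an auxiliary variety, and stratifies that variety by Bruhat cells and by pairs of affine roots. Most strata are removed by several families of automorphisms, chosen case by case, and the rest are treated by a fibration and a fixed point computation. Theorem \ref{sum} is proved there by a second argument of the same kind. The sequel \cite{LNY2} obtains the formula for Lusztig's original representations, for elliptic $T$ and convex Borel subgroups and without $(\dag)$, again through cohomological vanishing results. We do not reprove its comparison with Lusztig's varieties.

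Our proof replaces this geometry by a count of points. Let $k_n$ be an unramified extension of large degree $n$. Then $G$ splits over $k_n$, and $\phi$ composed with the norm extends to a character $\hchi$ of a compact open subgroup $J$ of $G(k_n)$. There are three steps.
\begin{itemize}
\item The Hecke algebra of $(J,\hchi)$ has a basis indexed by elements of $\tW$ (Corollary \ref{basis}). This is pure group theory.
\item The number $\dim I_w(\CR(\phi))$ is the $\ell$-adic limit of a trace of Frobenius on a finite-dimensional part of this algebra (Proposition \ref{trace}).
\item The diagonal entry at $z$ tends to $1$ if $F(z)=z$ and to $0$ otherwise (Lemma \ref{diagonal}).
\end{itemize}
No stratification or vanishing theorem is needed, and no result of \cite{LNY1} is used.

Several ingredients come from earlier work. The pair $(J,\hchi)$ is Roche's principal series type, and Corollary \ref{basis} is his intertwining theorem \cite[\S4]{Roc98}, proved there under restrictions on $p$; see also \cite{AR00}. We need it for all $p$ and prove it directly. That proof takes three ideas from \cite[\S3, \S5]{LNY1}: estimating conductors by the valuations of structure constants, splitting an Iwahori double coset along the direction of $\bx-z\bx$, and testing against the root group dual to an extremal coordinate. The last device goes back to \cite{Lu04}. The passage from points of Deligne--Lusztig varieties to Hecke algebras is Shintani descent, as in Digne--Michel \cite{DM85}. The third step is a counting version of the torus action in the proof of \cite[Theorem 6.8]{DL76}, and the use of congruences in place of fixed point theorems is classical, see \cite{Ser09}.

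After fixing notation in \S\ref{sec:pre}, we construct $(J,\hchi)$ in \S\ref{sec:groups} and determine its Hecke algebra as a vector space in \S\ref{sec:support}. Theorem \ref{main} is proved in \S\ref{sec:rep} and \S\ref{sec:dim}, and Theorems \ref{sum} and \ref{irr} in \S\ref{sec:cusp}.

\section{Preliminaries} \label{sec:pre}

Let $\BF_q$ be the residue field of $k$, let $p$ be its characteristic, and let $\varpi$ be a uniformizer. Let $\brk$ be the completed maximal unramified extension, with valuation $\val$ such that $\val(\varpi)=1$, and put $k_n=\brk^{F^n}$. We identify $G$ and its subgroups with their $\brk$-points and write ${}^gh=ghg\i$.

Fix $N$ such that $T$ splits over $k_N$. Throughout, $n$ is a multiple of $N$, and we abbreviate
\[\un H=H^{F^n}.\]
Fix a prime $\ell\ne p$. The symbol $\lim_n$ denotes a limit in $\Ql$ along $n=N!,(N+1)!,\dots$. Along this sequence $g^n\to1$ for any element $g$ of a profinite group. In particular $\lim_nq^n=1$.

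\subsection{Affine roots}
Let $\Phi$ be the root system of $T$, and choose a Chevalley system $(u_\a)_{\a\in\Phi}$ defined over $k_N$. It identifies the apartment $\CA$ with $X_*(T)\otimes\BR$. An affine root is a function $f=\a+m$ on $\CA$ with $\a=\a_f\in\Phi$ and $m\in\BZ$, and we put $U_f=u_\a(\varpi^m\CO_\brk)$. Put $\CT^0=\CT(\CO_\brk)$. For real $t>0$, let $\CT^t$ be the kernel of reduction of $\CT^0$ modulo $\varpi^{\lceil t\rceil}$. An index $t+$ stands for $t+\epsilon$ with $\epsilon>0$ sufficiently small.

For linearly independent roots $\a,\b$ we have Chevalley's formula
\begin{equation}\label{chevalley}
[u_\a(a),u_\b(b)]=\prod_{i,j\ge1,\ i\a+j\b\in\Phi}u_{i\a+j\b}(C_{\a\b ij}\,a^ib^j),\qquad C_{\a\b ij}\in\BZ.
\end{equation}
If $\b-e\a,\dots,\b,\dots$ is the $\a$-string through $\b$, then $C_{\a\b i1}=\pm\binom{e+i}{i}$, and symmetrically for $C_{\a\b1j}$; see \cite[\S4.3 and Theorem 5.2.2]{Car72}.

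For opposite roots, let $u=u_\a(a)\in U_h$ and $\g=u_{-\a}(b)\in U_f$, where the integer $f+h$ is positive. With $c=1+ab$, a computation in $\mathrm{SL}_2$ gives ${}^u\g=u_{-\a}(b/c)\,\a^\vee(c)\,u_\a(-a^2b/c)$. Hence
\begin{equation}\label{sl2}
{}^u\g\in\g\,U_{2f+h}\,\a^\vee(1+ab)\,U_{f+2h}.
\end{equation}

\subsection{Parahoric subgroups} \label{subsec:parahoric}
We use the following standard facts from Bruhat--Tits theory, see \cite{KP23}. Let $\tW=N_T/\CT^0$, where $N_T$ is the normalizer of $T$. Choose for each $z\in\tW$ a lift $\dz\in N_T(k_N)$. By Lang's theorem for $\CT^0$ we may take $\dz$ fixed by $F$ whenever $z$ is.

Call $x\in\CA$ \emph{generic} if $\nu(x)\notin\BZ$ for all nonzero $\nu\in\BZ\Phi$. Generic points are dense and are permuted by $\tW$. For generic $x$, the Iwahori subgroup $I_x$ is generated by $\CT^0$ and the $U_f$ with $f(x)>0$. If $U^\pm$ are the unipotent groups attached to any positive system, then $I_x=(I_x\cap U^+)\,\CT^0\,(I_x\cap U^-)$, and $I_x\cap U^\pm$ is the product of its intersections with the root groups, in any order. For generic $x,y$ we have $G=\bigsqcup_{z\in\tW}I_x\dz I_y$.

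Let $K=G_{\bx,0}$ be the parahoric subgroup of $G$ at $\bx$, and $W_\bx=(N_T\cap K)/\CT^0$. If $I_x\subseteq K$, then $KwK$ is the union of the $I_x\dz I_x$ with $z\in W_\bx z_wW_\bx$. All these decompositions also hold for $k_n$-points.

For an integer $r\ge0$, the Moy--Prasad subgroup $G_{\bx,r+}$ is generated by $\CT^{r+1}$ and the $U_f$ with $f(\bx)>r$. The quotient $G_r=K/G_{\bx,r+}$ is the perfection of a connected algebraic group over $\BF_q$. Perfection changes neither points nor \'etale cohomology, so we speak simply of varieties. Let $T_r$ be the image of $\CT^0$ in $G_r$. An element of the image of $I_x\subseteq K$ in $G_r$ determines its coordinates in $T_r$ and in the images of the root groups.

The groups $K$, $G_{\bx,r+}$, $\CT^0$ and $K\cap{}^wK$ for $w\in G^F$ are the $\CO_\brk$-points of smooth affine group schemes with connected fibers; for the last one see \cite[Proposition 3 and Remark 4]{HR}. So Lang's theorem applies to them and to their quotients.

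\section{Subgroups attached to a character} \label{sec:groups}

Fix $n$, a smooth character $\chi$ of $\un{\CT^0}$, and a generic point $x$. For $\a\in\Phi$ put
\[r_\a=\min\{i\in\BZ_{\ge0};\ \chi(\a^\vee(1+\varpi^{i+1}\CO_{k_n}))=1\}.\]
For an affine root $f$ put $r_f=r_{\a_f}$ and $f^\dag=r_f-f$. We call $f$ \emph{deep} if $f(x)>f^\dag(x)$, that is, if $2f(x)>r_f$. Exactly one of $f$ and $f^\dag$ is deep.

\subsection{An estimate for $r_\a$}

\begin{lemma} \label{estimate}
Let $\g=i\a+j\b$ and $C=C_{\a\b ij}$ be as in \eqref{chevalley}, with $C\ne0$ in $k$. Then $r_\g\le\max\{r_\a,r_\b\}+2\val(C)$.
\end{lemma}

\begin{proof}
We first check that $C\g^\vee\in\BZ\a^\vee+\BZ\b^\vee$. We have
\[\g^\vee=i\frac{|\a|^2}{|\g|^2}\a^\vee+j\frac{|\b|^2}{|\g|^2}\b^\vee,\]
so we may assume that $c=|\g|^2/|\a|^2$ is $2$ or $3$. If $\b$ is long, expanding $|\g|^2$ shows that $c$ divides $i^2$, so both coefficients are integers. If $\b$ is short, then $c\g^\vee=i\a^\vee+j\b^\vee$. In this case $(i,j,e)=(1,1,1)$ in type $B_2$, and up to symmetry $(i,j,e)=(1,1,2)$ or $(2,1,1)$ in type $G_2$. Each time $C=\pm\binom{e+i}{i}=\pm c$.

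Put $m=\val(C)$ and $s=\max\{r_\a,r_\b\}+m+1$. Then $\chi\circ(C\g^\vee)$ is trivial on $1+\varpi^s\CO_{k_n}$. As $s>m$, Hensel's lemma shows that the $C$-th power map sends this group onto $1+\varpi^{s+m}\CO_{k_n}$. Hence $r_\g\le s+m-1$.
\end{proof}

\subsection{Commutators} \label{subsec:comm}
In this subsection we take points in a field $E$, which is either $k_n$ or $\brk$. Let $D\subseteq\CT^0$ be an open subgroup containing $\a^\vee(1+\varpi^{r_\a+1}\CO_E)$ for every $\a$. For $t\ge0$ put
\[J^t=\langle\CT^t,\ U_f\rangle,\qquad \G^t=\langle D\cap\CT^t,\ U_f\rangle,\]
where $f$ runs over the deep affine roots with $f(x)\ge t$. These groups are normalized by $\CT^0$. Write $J=J^0$ and $\G=\G^0$.

\begin{lemma} \label{comm}
Let $t>0$, and let $h$ be an affine root with $h(x)>0$. Suppose that $h$ is deep or that $h^\dag(x)<t$. Then $U_h$ normalizes $J^t$ and $\G^{t+}$, and it acts trivially on $J^t/\G^{t+}$. In particular, $\G^{t+}$ is normal in $J$.
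\end{lemma}

\begin{proof}
It suffices to show that ${}^u\g\in\g\G^{t+}$ for $u\in U_h$ and each generator $\g$ of $J^t$. Indeed, $U_h$ then normalizes $\G^{t+}$. Letting $h$ run over the deep roots, we see that $\G^{t+}$ is normal in $J$, and the rest follows. Note that the hypothesis on $h$ reads
\[\tag{a} 2h(x)>r_h\quad\text{or}\quad h(x)+t>r_h.\]

If $\g\in\CT^t$, then $\g\i\,{}^u\g\in U_{h+\lceil t\rceil}$, and $h+\lceil t\rceil$ is deep by (a).

Now let $\g\in U_f$, with $f$ deep and $f(x)\ge t$. If $\a_f=\a_h$, then $u$ and $\g$ commute. If $\a_f=-\a_h$, then (a) shows that the integer $f+h$ exceeds both $r_h$ and $t$, and we conclude by \eqref{sl2}. Otherwise, by \eqref{chevalley}, the nontrivial factors of $\g\i\,{}^u\g$ lie in groups $U_{f'}$ with $f'=if+jh+\val(C)$. We have $f'(x)>t$, and by (a) and Lemma \ref{estimate},
\[2f'(x)\ge2f(x)+2h(x)+2\val(C)>\max\{r_f,r_h\}+2\val(C)\ge r_{f'}.\]
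So $f'$ is deep.
\end{proof}

Let $J_\a$ be the union of the $U_f$ with $f$ deep and $\a_f=\a$. Given a positive system, put $J^+=\prod_{\a>0}J_\a$ and $J^-=\prod_{\a<0}J_\a$, in any fixed order.

\begin{corollary} \label{factor}
We have $\G=J^+DJ^-$ and $J=J^+\CT^0J^-$.
\end{corollary}

\begin{proof}
Let $t>0$. By Lemma \ref{comm} and the inclusions $[\CT^1,U_f]\subseteq U_{f+1}$, the group $\G^t/\G^{t+}$ is central in $\G^{0+}/\G^{t+}$. Since $x$ is generic, it is the image of a single $U_f$ or of $D\cap\CT^t$. So if an element of $\G^{0+}$ is written modulo $\G^t$ as a product in $J^+(D\cap\CT^1)J^-$, one factor can be corrected to make the equality hold modulo $\G^{t+}$. The successive corrections converge. As $\G=D\G^{0+}$, the first equality follows. The second is the case $D=\CT^0$.
\end{proof}

\section{The support of the Hecke algebra} \label{sec:support}

In this section all groups are groups of $k_n$-points, and $D=\ker\chi$. The subgroup $\G$ is normal in $J=\CT^0\G$, and $\G\cap\CT^0=\ker\chi$ by Corollary \ref{factor}. Hence $\chi$ extends to a character $\hchi$ of $J$ trivial on $\G$. For any positive system it is given by
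\begin{equation}\label{hchi}
\hchi(j^+\t j^-)=\chi(\t),\qquad j^\pm\in J^\pm,\ \t\in\CT^0.
\end{equation}

\subsection{The defect}
Fix a positive system, and write $u\in I_x\cap U^+$ as $\prod_{\a>0}u_\a(a_\a)$. Consider the affine roots $h=\a+\val(a_\a)$ with $a_\a\ne0$. The \emph{defect} $d(u)$ is the maximum of $h^\dag(x)$ over those $h$ which are not deep. If all of them are deep, then $u\in J$ and we put $d(u)=0$. Otherwise the maximum is attained at a unique $h$, because $x$ is generic, and
\begin{equation}\label{range}
0<r_h/2<d(u)<r_h.
\end{equation}

\begin{lemma} \label{defect}
Let $u\in I_x\cap U^+$.
\begin{enumerate}
\item If $d\ge d(u)$ and $\d\in J^{d+}$, then ${}^u\d\in J$ and $\hchi({}^u\d)=\hchi(\d)$.
\item If $d(u)>0$ is attained at $h$, then there is $\d\in U_{h^\dag}$ such that ${}^u\d\in J$ and $\hchi({}^u\d)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{comm} with $t=d+$ to each factor of $u$.

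For (2), put $d=d(u)$ and $\a=\a_h$, and write $u=u'u_\a(a)u''$. By Lemma \ref{comm}, $u_\a(a)$ normalizes $\G^{d+}$, while $u'$ and $u''$ act trivially on $J^d/\G^{d+}$. Let $\d=u_{-\a}(b)\in U_{h^\dag}\subseteq\G^d$. Since $h+h^\dag=r_\a>d$, formula \eqref{sl2} gives
\[{}^{u_\a(a)}\d\in\d\,\a^\vee(1+ab)\,\G^{d+}\subseteq J^d.\]
Hence ${}^u\d$ lies in the same coset, and $\hchi({}^u\d)=\chi(\a^\vee(1+ab))$. As $\d$ varies, $ab$ runs over $\varpi^{r_\a}\CO_{k_n}$. By the minimality of $r_\a\ge1$, some value is different from $1$.
\end{proof}

\subsection{Intertwining}
Let $(y,\chi')$ be a second pair like $(x,\chi)$. We mark the objects attached to it with a prime.

\begin{theorem} \label{support}
Suppose that $g\in G(k_n)$ satisfies $\hchi(j)=\hchi'(g\i jg)$ for all $j\in J\cap{}^gJ'$. Then $g\in J\dz J'$ for some $z\in\tW$.
\end{theorem}

\begin{proof}
Let $g\in I_x\dz I_y$. Replacing $(g,y,\chi')$ by $(g\dz\i,zy,{}^z\chi')$, we may assume that $g\in I_xI_y$. A small move of $y$ changes neither $I_y$ nor $J'$, so we may also assume that $\a(x)\ne\a(y)$ for all roots $\a$. Call $\a$ positive if $\a(x)>\a(y)$. Then $I_x\cap U^-\subseteq I_y$ and $I_y\cap U^+\subseteq I_x$, so that
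\[I_xI_y=(I_x\cap U^+)\,(I_y\cap U^-)\,\CT^0.\]
We may therefore take $g=uv\i$ with $u\in I_x\cap U^+$ and $v\in I_y\cap U^-$. The hypothesis becomes
\[\tag{a}\hchi({}^u\d)=\hchi'({}^v\d)\quad\text{whenever ${}^u\d\in J$ and ${}^v\d\in J'$.}\]

We show that $d=\max\{d(u),d'(v)\}$ is zero, which gives $g\in JJ'$. Suppose not. By symmetry we may assume that $d=d(u)$. Let it be attained at $h$, and put $\a=\a_h$.

Applying (a) and Lemma \ref{defect}(1) to $\d\in\CT^{d+}$, we find that $\chi=\chi'$ on $\CT^{d+}$. As $r_\a>d$, this implies $r'_\a=r_\a$. Since $\a$ is positive, \eqref{range} gives
\[h^\dag(y)>h^\dag(x)=d>r'_\a/2.\]
Thus $U_{h^\dag}\subseteq(\G')^{d+}$. By Lemma \ref{defect}(1), ${}^v\d\in J'$ and $\hchi'({}^v\d)=1$ for all $\d\in U_{h^\dag}$. Together with (a), this contradicts Lemma \ref{defect}(2).
\end{proof}

Let $\CH$ be the space of compactly supported functions $\varphi\colon G(k_n)\to\Ql$ with $\varphi(j_1gj_2)=\hchi(j_1j_2)\varphi(g)$ for $j_1,j_2\in J$.

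\begin{corollary} \label{basis}
The space $\CH$ has a basis $(\varphi_z)$ indexed by the $z\in\tW$ with ${}^z\chi=\chi$, where $\varphi_z$ is supported on $J\dz J$ and $\varphi_z(\dz)=1$.
\end{corollary}

\begin{proof}
A double coset $JgJ$ supports a nonzero element of $\CH$ exactly when $g$ satisfies the hypothesis of Theorem \ref{support} with $(y,\chi')=(x,\chi)$. So we may take $g=\dz$. Then ${}^z\chi=\chi$ is necessary because $\CT^0\subseteq J\cap{}^\dz J$. It is sufficient by \eqref{hchi} for $(x,\chi)$ and $(zx,\chi)$, since the factorization in $U^+TU^-$ is unique. The cosets $J\dz J\subseteq I_x\dz I_x$ are distinct.
\end{proof}

\section{The deep level Deligne--Lusztig representation} \label{sec:rep}

\subsection{The definition} \label{subsec:def}
Let $\phi\colon T^F\to\Ql^\times$ be a smooth character of depth $r_\phi$. Fix any integer $r\ge r_\phi$ and put $K_+=G_{\bx,r+}$. We apply \S\ref{sec:groups} to the character
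\[\chi\colon\un{\CT^0}\to\Ql^\times,\qquad\chi(\t)=\phi(\t F(\t)\cdots F^{n-1}(\t)),\]
which satisfies $\chi\circ F=\chi$. The norm from $k_n$ to $k_N$ is surjective on each group of higher units, so the $r_\a$ do not depend on $n$. Moreover $r_{F(\a)}=r_\a\le r_\phi$.

Fix a positive system $\Phi^+$, and take for $x$ a generic point close to $\bx$ with $\a(x)>\a(\bx)$ for $\a\in\Phi^+$. Then $I_x\subseteq K$. An affine root $f$ is deep if and only if $f(\bx)>r_f/2$, or $f(\bx)=r_f/2$ and $\a_f\in\Phi^+$.

Let $\CT_\phi$ be generated by $\CT^{r_\phi+1}$ and the groups $\a^\vee(1+\varpi^{r_\a+1}\CO_\brk)$. It is connected and $F$-stable. From now on $J$ and $\CI$ denote the groups $J$ and $\G$ of \S\ref{subsec:comm} for $E=\brk$ and $D=\CT_\phi$. Thus $\CI$ is generated by $\CT_\phi$ and the deep root groups. This is the group $\CI_\phi^\dag$ of \cite[\S4.1]{LNY1}. (There it is written as an ordered product, which agrees with $\CI$ by the approximation argument of Corollary \ref{factor}.) We have $K_+\subseteq\CI\subseteq J$. Put $J_r=J/K_+$ and $V=\CI/K_+$. Then $V$ is an $F^n$-stable connected unipotent subgroup of $G_r$, normalized by $T_r$. Put
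\[X=\{g\in G_r;\ g\i F(g)\in V\},\qquad\CR(\phi)=\sum_i(-1)^iH_c^i(X,\Ql)[\phi],\]
where $G_r^F\times T_r^F$ acts by left and right multiplication and $[\phi]$ is the isotypic part for $T_r^F$. The variety in \cite[\S4.2]{LNY1} is $F(X)$, and $F$ identifies its cohomology equivariantly with that of $X$.

By Corollary \ref{factor}, $\un J$ is the group called $J$ in \S\ref{sec:support}, and $\un\CI=\un{J^+}\,\un{\CT_\phi}\,\un{J^-}$. The norm maps $\un{\CT_\phi}$ into $\CT_\phi^F$. So under $(\dag)$ we have
\begin{equation}\label{trivial}
\un{J_r}=\un V\,\un{T_r},\qquad\hchi|_{\un V}=1.
\end{equation}

\subsection{The intertwining number as a limit}
We use cohomology only through the following lemma.

\begin{lemma} \label{lefschetz}
Let $\Xi$ be an affine variety over $\BF_{q^N}$, and let $a$ be an automorphism of finite order defined over $\BF_{q^N}$. Then the alternating trace $\tr(a;H_c^*(\Xi))$ is an integer, and it equals $\lim_n|\{\xi\in\Xi;\ aF^n(\xi)=\xi\}|$.
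\end{lemma}

\begin{proof}
Integrality is \cite[Proposition 3.3]{DL76}. As in the proof given there, $aF^n$ is a Frobenius map, so by Grothendieck's trace formula it has $\tr(aF^n;H_c^*(\Xi))$ fixed points. Now $F^N$ acts on $H_c^i(\Xi,\BQ_\ell)$ as an automorphism of the lattice coming from $\BZ_\ell$-cohomology. Hence $F^n$ tends to the identity.
\end{proof}

Fix $w\in G^F$, and consider the finite set $Y=\un{K_+}\backslash\un Kw\un K/\un{K_+}$. On functions $\varphi\colon Y\to\Ql$ define two operators by $(F\varphi)(y)=\varphi(F\i(y))$ and
\[(e\varphi)(y)=\frac1{|\un{J_r}|^2}\sum_{j_1,j_2\in\un{J_r}}\hchi(j_1j_2\i)\,\varphi(j_1\i yj_2).\]
The operator $e$ projects onto the space of elements of $\CH$ supported in $\un Kw\un K$.

\begin{proposition} \label{trace}
Under $(\dag)$ we have $\dim I_w(\CR(\phi))=\lim_n\tr(eF)$.
\end{proposition}

\begin{proof}
Choose $r'$ with $G_{\bx,r'+}\subseteq K_+\cap{}^wK_+$, and put $P=(K\cap{}^wK)/G_{\bx,r'+}$. This connected group acts on $M=G_r\times G_r$ by $gm=(g,w\i gw)m$. The connected group $H=P\times T_r\times T_r$ acts on $M$ by $(g,s)\cdot m=gms\i$, where $s=(\t_1,\t_2)$. Let $\theta$ be the character $(g,\t_1,\t_2)\mapsto\phi(\t_1\i\t_2)$ of $H^F$.

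The traces in Lemma \ref{lefschetz} are integers, so they do not change when $a$ is inverted. The usual formula for the inner product of characters of $P^F$ therefore gives
\[\dim I_w(\CR(\phi))=\frac1{|H^F|}\sum_{h\in H^F}\theta(h)\tr(h;H_c^*(X\times X))=\lim_nc_n,\]
where
\[c_n=\frac1{|H^F|}\sum_{h\in H^F}\theta(h)\,|\{m\in M;\ F(m)\in m(V\times V),\ h\cdot F^n(m)=m\}|.\]

We now apply Shintani descent. For $a\in H$ put $h=a\i F^n(a)$ and $b=F(a)a\i$. Then $h\in H^F$ if and only if $b\in\un H$. Let $A$ be the set of such $a$. By Lang's theorem, $a\mapsto h$ maps $A$ onto $H^F$ with fibers of size $|\un H|$, and $a\mapsto b$ maps $A$ onto $\un H$ with fibers of size $|H^F|$. Let $a\in A$ and write $b=(g,s)$ with $s=(\t_1,\t_2)$. The torus component of $h$ is the norm of $s$, so $\theta(h)=\chi(\t_1\i\t_2)$. Since $T_r$ normalizes $V$, the map $m\mapsto a\cdot m$ is a bijection from the set counted in $c_n$ onto $\{m\in\un M;\ F(m)\in gm(V\times V)s\i\}$. Hence
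\[c_n=\frac1{|\un H|}\sum_{(g,s)\in\un H}\ \sum_{v\in\un V\times\un V}\chi(\t_1\i\t_2)\,|\{m\in\un M;\ F(m)=gmvs\i\}|.\]

Put $(j_1,j_2)=vs\i$. By \eqref{trivial}, this element runs over $\un{J_r}\times\un{J_r}$ with constant multiplicity, and $\chi(\t_1\i\t_2)=\hchi(j_1j_2\i)$. Averaging over $g\in\un P$ replaces $\un M$ by the set of $\un P$-orbits on it, and $(m_1,m_2)\mapsto m_1\i wm_2$ identifies this set with $Y$. So
\[c_n=\frac{|\un V|^2}{|\un{J_r}|^2}\sum_{j_1,j_2\in\un{J_r}}\hchi(j_1j_2\i)\,|\{y\in Y;\ F(y)=j_1\i yj_2\}|=|\un V|^2\tr(eF).\]
Finally, $|\un V|=q^{n\dim V}$ tends to $1$.
\end{proof}

\section{The dimension formula} \label{sec:dim}

By Corollary \ref{basis}, the image of $e$ has the basis $(\varphi_z)$, where $z\in W_\bx z_wW_\bx$ and ${}^z\chi=\chi$. The coefficient of $\varphi_z$ in an element of this image is its value at $\dz$. Hence
\begin{equation}\label{diag}
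\tr(eF)=\sum_{z\in W_\bx z_wW_\bx,\ {}^z\chi=\chi}(eF\varphi_z)(\dz).
\end{equation}
Fix $\l\in X_*(T)$ with $\langle\a,\l\rangle\ne0$ for all roots $\a$, and put $\kappa=\prod_{\a\in\Phi}|\langle\a,\l\rangle|$. This integer does not depend on $n$.

\begin{lemma} \label{diagonal}
Modulo $\frac{q^n-1}{\kappa}\overline\BZ_\ell$, the term $(eF\varphi_z)(\dz)$ of \eqref{diag} is congruent to $1$ if $F(z)=z$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Put $\psi=F\varphi_z$. Its nonzero values are roots of unity. Since $\chi\circ F=\chi$, we have $\psi(\t_1y\t_2)=\chi(\t_1\t_2)\psi(y)$ for $\t_1,\t_2\in\un{T_r}$. Let $\Omega$ be the image of $\un{J^+}\,\un{J^-}$ in $G_r$. It is a set of representatives for $\un{J_r}/\un{T_r}$ on which $\hchi$ is trivial. Therefore
\[\tag{a}|\Omega|^2\,(e\psi)(\dz)=\sum_{v_1,v_2\in\Omega}\psi(v_1\i\dz v_2).\]

For $\zeta\in\BF_{q^n}^\times$ put $\t=\l([\zeta])$ and $\t'={}^\dz\t$, where $[\zeta]$ is the Teichm\"uller lift. Let $\zeta$ act on $\Omega\times\Omega$ by $(v_1,v_2)\mapsto({}^{\t'}v_1,{}^\t v_2)$. This replaces $y=v_1\i\dz v_2$ by $\t'y\t\i$. As $\chi(\t')=\chi(\t)$, the summand in (a) is constant on orbits.

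The element $\zeta$ multiplies each root coordinate of $(v_1,v_2)$ by $[\zeta]^{\langle\a,\l\rangle}$ for some root $\a$. So the stabilizer of any pair other than $(1,1)$ has order dividing $\kappa$, and its orbit has size in $\frac{q^n-1}{\kappa}\BZ$. Since $|\Omega|$ is a power of $q^n$, (a) gives
\[(e\psi)(\dz)\equiv\psi(\dz)=\varphi_z(F\i(\dz)).\]
If $F(z)\ne z$, this value is $0$ by the Bruhat decomposition. If $F(z)=z$, it is $1$ because $F(\dz)=\dz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The norm $\un{\CT^0}\to\CT(\CO_k)$ is surjective by Lang's theorem, and it commutes with $\tW^F$. So for $z\in\tW^F$ we have ${}^z\chi=\chi$ if and only if $z$ fixes $\phi|_{\CT(\CO_k)}$. By \eqref{diag} and Lemma \ref{diagonal},
\[\tr(eF)\equiv|\{z\in(W_\bx z_wW_\bx)^F;\ {}^z\phi|_{\CT(\CO_k)}=\phi|_{\CT(\CO_k)}\}|\mod\tfrac{q^n-1}{\kappa}\overline\BZ_\ell.\]
The right side does not depend on $n$, and $\lim_n(q^n-1)=0$. Now apply Proposition \ref{trace}.
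\end{proof}

\begin{remark}
Condition $(\dag)$ was used only for \eqref{trivial}. Replace $V$ by the image of $J^+J^-$ in $G_r$. This is an affine space stable under $F^n$ and under conjugation by $T_r$. The map $\un V\times\un{T_r}\to\un{J_r}$ is then bijective, and \eqref{trivial} holds for every $\phi$. The proof therefore gives the formula of Theorem \ref{main} for the resulting virtual representation without $(\dag)$. A different modification with the same purpose, using a local system, is given in \cite{LNY2}.
\end{remark}

\section{Supercuspidal representations} \label{sec:cusp}

Let $T$ be elliptic. The group $Z^F\cap K\subseteq\CT(\CO_k)$ acts on $\CR(\phi)$ through $\phi$, so the extension of $\CR(\phi)$ to $Z^FK^F$ is well defined. We use the standard irreducibility criterion, see \cite[Theorem 11.4 and the remarks following it]{BH06}. Let $\widetilde K\subseteq G^F$ be an open subgroup which contains $Z^F$ and is compact modulo $Z^F$, and let $\sigma$ be an irreducible smooth representation of $\widetilde K$. If no element outside $\widetilde K$ intertwines $\sigma$, then $\cind_{\widetilde K}^{G^F}\sigma$ is irreducible and supercuspidal.

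\begin{lemma} \label{fix}
Suppose that $(\dag)$ holds and $\dim I_w(\CR(\phi))\ne0$. Then $w\in K\dz K$ for some $z\in\tW_{[\bx]}^F$ which fixes $\phi|_{\CT(\CO_k)}$. In particular $w$ fixes $[\bx]$.
\end{lemma}

\begin{proof}
Theorem \ref{main} gives such a $z$ in $\tW^F$. The vector $z\bx-\bx$ is fixed by $F$, so it is central because $T$ is elliptic. Hence $z$ fixes $[\bx]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
The connected group $\CT_\phi/\CT^{r+1}$ acts on $X$ by right multiplication, so it acts trivially on cohomology \cite[Corollary 6.5]{DL76}. Thus $\CR(\phi)=0$ if $(\dag)$ fails, and we may assume $(\dag)$.

Put $\rho=\pm\CR(\phi)$, and let $\widetilde K$ be the stabilizer of $[\bx]$ in $G^F$. It normalizes $K^F$ and contains $Z^FK^F$ with finite index. The representation of $\widetilde K$ induced from $\rho$ is a finite direct sum of irreducibles $\sigma_i$, and its restriction to $K^F$ is a sum of conjugates ${}^a\rho$ with $a\in\widetilde K$. If $g$ intertwines some $\sigma_i$, then $I_{a\i gb}(\rho)\ne0$ for some $a,b\in\widetilde K$. As $\rho$ is genuine, Lemma \ref{fix} applies and gives $g\in\widetilde K$. So $\pi(\phi)=\bigoplus_i\cind_{\widetilde K}^{G^F}\sigma_i$ has irreducible supercuspidal summands.
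\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
The map $\pr$ is injective on $W_\bx\subseteq\tW_{[\bx]}$, so $\pm\CR(\phi)$ is irreducible by Corollary \ref{inner}. Suppose that $w$ intertwines it, and let $z$ be as in Lemma \ref{fix}. Then $\pr(z)=1$, so $z$ is represented by $\mu(\varpi)$ for an $F$-fixed cocharacter $\mu$ of $T$. Since $T$ is elliptic, $\mu(\varpi)\in Z^F$. Hence $w\in Z^FK^F$, and the criterion applies.
\end{proof}

\begin{thebibliography}{Chan24}

\bibitem[AR00]{AR00}
J.~Adler and A.~Roche, \emph{An intertwining result for $p$-adic groups}, Canad. J. Math. 52 (2000), 449--467.

\bibitem[BH06]{BH06}
C.~Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\mathrm{GL}(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem[Car72]{Car72}
R.~Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem[Chan24]{Chan24}
C.~Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

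\bibitem[CI21]{CI21}
C.~Chan and A.~Ivanov, \emph{Cohomological representations of parahoric subgroups}, Represent. Theory 25 (2021), 1--26.

\bibitem[CS17]{CS17}
Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher Deligne--Lusztig representations}, Selecta Math. (N.S.) 23 (2017), 2907--2926.

\bibitem[DL76]{DL76}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[DM85]{DM85}
F.~Digne and J.~Michel, \emph{Fonctions $L$ des vari\'et\'es de Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France 20 (1985).

\bibitem[HR]{HR}
T.~Haines and M.~Rapoport, \emph{On parahoric subgroups}, Adv. Math. 219 (2008), 188--198; arXiv:0804.3788.

\bibitem[Kal]{Kal}
T.~Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. 32 (2019), 1071--1170.

\bibitem[KP23]{KP23}
T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

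\bibitem[LNY1]{LNY1}
B.~Liu, S.~Nie and Z.~Yu, \emph{A geometric construction of supercuspidal representations}, arXiv:2610.34326.

\bibitem[LNY2]{LNY2}
B.~Liu, S.~Nie and Z.~Yu, \emph{Deep level Deligne--Lusztig representations of convex type}, arXiv:2611.39676.

\bibitem[Lu79]{Lu79}
G.~Lusztig, \emph{Some remarks on the supercuspidal representations of $p$-adic semisimple groups}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 171--175.

\bibitem[Lu04]{Lu04}
G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent. Theory 8 (2004), 1--14.

\bibitem[Nie24]{Nie24}
S.~Nie, \emph{Decomposition of higher Deligne--Lusztig representations}, arXiv:2406.06430.

\bibitem[Roc98]{Roc98}
A.~Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 31 (1998), 361--413.

\bibitem[Ser09]{Ser09}
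J.-P.~Serre, \emph{How to use finite fields for problems concerning infinite fields}, arXiv:0903.0517.

\end{thebibliography}

\end{document}
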